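# A Seifert–van Kampen theorem for the fundamental ∞-category of a directed space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandis's van Kampen theorem computes the sets of homotopy classes of directed paths in a d-space from a cover. We prove the corresponding theorem in all dimensions. Every d-space has a fundamental ∞-category. Its homotopy category is Grandis's fundamental category, and its mapping spaces are the directed singular complexes of the path spaces. We show that this ∞-category sends covers to colimits, with no hypothesis on the d-space. For realisations of arbitrary cubical sets we also prove a pasting theorem for subcomplexes, and we identify the mapping spaces with the path spaces in the compact-open topology.

## 1. Introduction

We use d-spaces, d-maps and d-homotopies in the sense of Grandis [G]. Write I = ↑[0,1] for the directed interval, and P(X;x,y) ⊂ X^I for the d-space of directed paths from x to y.

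### Previous results

The main theorem of [G], Theorem 3.6, says that if the interiors of X₁ and X₂ cover X, then ↑Π₁X is the pushout of ↑Π₁X₁ and ↑Π₁X₂ over ↑Π₁(X₁∩X₂). Later work falls into three groups.

* **General directed spaces.** Bubenik [B] proved versions for subcategories and models of ↑Π₁, and Haucourt [H] for streams and other frameworks. Gaucher [Ga] recently built a model structure whose weak equivalences are detected by ↑Π₁, and showed that ↑Π₁ preserves its homotopy colimits. These results concern ordinary categories, so they see only the components of path spaces.
* **Undirected and stratified spaces.** Van Kampen theorems in all dimensions hold for topological spaces ([DI], [HA, A.3.1]) and for exit paths in conically stratified spaces [HA, A.7.1].
* **Cubical sets.** Raussen [R] and Ziemiański [Z] gave combinatorial models of path spaces of *precubical* sets, which have no degeneracies. Fajstrup [F] and Krishnan [K1, K2] compared d-homotopy with homotopy through d-maps. Krishnan also proved cubical approximation theorems up to directed homotopy equivalence, a relation that does not preserve ↑Π₁ up to equivalence.

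To my knowledge, no van Kampen theorem for general d-spaces was known that computes the higher homotopy of path spaces.

### New results

Let Dⁿ = {1 ≥ t₁ ≥ … ≥ tₙ ≥ 0} ⊂ Iⁿ. Its vertices form a chain v₀ < … < vₙ, and an affine map that is monotone on the vertices is a d-map. So D^• is a cosimplicial d-space. Define

(SX)ₙ = dTop(Dⁿ, X).

The **fundamental ∞-category** ΠX is the ∞-category presented by SX in the Joyal model structure. We do not assume that SX is a quasi-category.

A *box* is a nonempty product of compact intervals in some ↑ℝⁿ, n ≥ 0. A *germ in X* is the germ of a d-map to X at a point of a box.

**Theorem A (van Kampen).** Let (X_c) be a diagram of d-spaces indexed by a small category, with a cocone p_c: X_c → X. For a germ σ in X, let Lift(σ) be the category of pairs (c,σ′), where σ′ is a germ in X_c with p_cσ′ = σ. If every Lift(σ) has contractible nerve, then

colim_c ΠX_c → ΠX

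is an equivalence in Cat_∞. Moreover:

1. If the interiors of d-subspaces X₁, X₂ cover X, then ΠX is the pushout of ΠX₁ and ΠX₂ over Π(X₁∩X₂).
2. Suppose each p_c is a local isomorphism, for instance an open embedding. Then it suffices that, for every x ∈ X, the category C_x of pairs (c, x′ ∈ p_c⁻¹(x)) has contractible nerve. This condition is also necessary when all d-paths of X are constant.
3. If the interiors of any family of d-subspaces Xᵢ cover X, then ⋃ SXᵢ ⊂ SX is a Joyal equivalence.

**Theorem B (mapping spaces).** For every d-space X there is a natural equivalence of homotopy types

Map_{ΠX}(x,y) ≃ SP(X;x,y).

Under it, composition is homotopic to concatenation. The homotopy category of ΠX is ↑Π₁X.

So Theorem A computes the whole homotopy type of SP(X;x,y), while Grandis's theorem computes its π₀. When all paths are directed, SX is the singular complex and A(2) recovers [HA, A.3.1].

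Now let K be a cubical set, with faces and degeneracies. Write |K| for its directed realisation [G, 4.5]. Write tri K for its triangulation, in which each n-cube is replaced by (Δ¹)ⁿ.

**Theorem C (pasting of subcomplexes).** The functor K ↦ Π|K| sends pushouts along monomorphisms to pushouts. The full subcategory of Π|K| on the vertices of K is presented by tri K.

**Theorem D (compact-open topology).** Let X be an open d-subspace of |K|, for any cubical set K. Then SP(X;x,y) → Sing P(X;x,y) is a weak homotopy equivalence for all x,y ∈ X.

For these spaces, Theorems A and C therefore compute the usual topological path spaces. For general d-spaces, van Kampen fails for the topological path spaces (Example 7.2).

**Borrowed ideas.** Deducing van Kampen theorems from sheaves on test objects follows the theory of shapes of differentiable sheaves; see Clough [C]. The thin objects of §4 imitate the "gadgets" of Dugger and Spivak [DS]. The use in §5 of a collapse map that locally factors through cubes is due to Krishnan [K1, K2]. Lemma 2.2 is standard in the subject, and Lemma 3.2 is probably folklore.

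## 2. Preliminaries

From [G, 1.1, 1.7, 1.8] we use three facts. The category dTop has all limits and colimits. The functor −×I has a right adjoint. Two d-maps on Y×[a,b] and Y×[b,c] that agree on Y×{b} glue to a d-map.

Maps are *d-homotopic* if a finite zigzag of d-homotopies joins them. Write ⟨Z⟩ for the ∞-category presented by a simplicial set Z, and PSh for presheaves of spaces. We use the following published results.

**(H1)** Joyal equivalences are stable under finite products and filtered colimits, and they include the spine inclusions of simplices. Pushouts along monomorphisms are homotopy pushouts [HTT, §2.2.5]. The functor ⟨−⟩ extends to a colimit-preserving functor PSh(Δ) → Cat_∞ [JT].

**(H2)** A *necklace* is a wedge T = Δ^{n₁} ∨ … ∨ Δ^{n_k}, with the last vertex of each simplex glued to the first vertex of the next. It is bipointed by its two ends. Necklaces and bipointed maps form a category Nec. By [DS, §5] there is a natural equivalence

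Map_{⟨Z⟩}(x,y) ≃ colim_{T ∈ Nec^op} Hom(T, (Z,x,y)),

where Hom denotes bipointed maps and the colimit is taken in spaces.

**(H3)** For m ≥ 1, call 𝒟 an *m-category* if its mapping spaces are (m−1)-truncated. Then Map(𝒞,𝒟) is m-truncated for every 𝒞. The reflection of Cat_∞ onto m-categories keeps the objects and truncates the mapping spaces [HTT, §2.3.4]. Hence a functor f is an equivalence if Map(f,𝒟) is an equivalence for all m and all m-categories 𝒟.

**Lemma 2.1.** Let H: Z×Δ¹ → Z′ be a simplicial homotopy from f to g. If H is stationary at the vertices x and y, then f and g induce homotopic maps on Map_{⟨Z⟩}(x,y). If H is stationary at all vertices, then ⟨f⟩ ≃ ⟨g⟩.

*Proof.* H gives a natural transformation ⟨f⟩ → ⟨g⟩ whose components at those vertices are identities. The first claim follows by naturality. The second holds because a pointwise equivalence of functors is an equivalence. ∎

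The lemma applies to d-homotopies X×I → Y, through SX×Δ¹ → SX×SI = S(X×I) → SY.

**Lemma 2.2.** If B ⊂ ↑ℝⁿ is convex and f ≤ g are d-maps Y → B, then (1−s)f + sg is a d-homotopy. If B is a box, any two d-maps f,g: Y → B are therefore joined by d-homotopies f → f∨g ← g. These are stationary where f = g, and each coordinate stays between those of f and g.

*Proof.* The expression (1−s)f + sg is increasing in f and in g, and it is increasing in s because f ≤ g. The coordinatewise maximum f∨g is a d-map. ∎

Let NB be the nerve of the partially ordered set B.

**Lemma 2.3.** For a box B, the map v: SB → NB that records the vertices of a simplex is a Joyal equivalence.

*Proof.* Affine simplices give a section λ of v. For σ ∈ (SB)ₙ put σ′ = σ ∨ λvσ. Regard α ∈ (Δ¹)ₙ as an affine d-map Dⁿ → I. By Lemma 2.2, the formulas

(σ,α) ↦ (1−α)σ + ασ′ and (σ,α) ↦ (1−α)λvσ + ασ′

take values in (SB)ₙ. They commute with simplicial operators, which act by precomposition. So they form a zigzag of simplicial homotopies from id to λv, stationary at every vertex. Apply Lemma 2.1. ∎

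## 3. Proof of Theorem A

Let 𝒬 be the category of boxes and all d-maps. Call a sieve R on Q *covering* if every p ∈ Q has a box neighbourhood B ⊂ Q whose inclusion lies in R. This is a Grothendieck topology. Pullback stability follows from continuity. Transitivity holds because a box neighbourhood of p in B is also one in Q.

The *stalk* of a presheaf A at (Q,p) is the filtered colimit of A(B) over the box neighbourhoods B of p. Stalks commute with colimits and finite limits.

A d-space X gives a presheaf hX = dTop(−,X). It is a sheaf, because continuity is local and a locally directed path is directed, by subdivision and concatenation.

For A ∈ PSh(𝒬), define a simplicial space by Aₙ = Map(hDⁿ, A). The d-space Dⁿ is a retract of Iⁿ, via t ↦ (max_{j≥i} tⱼ)ᵢ. So A ↦ Aₙ is a retract of evaluation at Iⁿ. It therefore preserves limits and colimits, both for presheaves of spaces and for presheaves of sets. Also (hX)_• = SX. By (H1),

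L: PSh(𝒬) → Cat_∞, LA = ⟨A_•⟩,

preserves colimits, and L(hX) = ΠX.

We show that L inverts stalkwise equivalences, starting with covers by grids.

**Lemma 3.1.** Every covering sieve R on Q contains a covering sieve R′ such that LR′ → L(hQ) is an equivalence.

*Proof.* Cover each factor J of Q by short intervals Jⱼ = [aⱼ,bⱼ], 1 ≤ j ≤ k, with aⱼ and bⱼ strictly increasing and a_{j+1} < bⱼ. Let R′ be the sieve generated by the products of these intervals. It is covering. By the Lebesgue lemma it lies in R if the intervals are short enough.

The simplicial set R′_• is the product, over the factors J, of the simplicial sets ⋃ⱼ SJⱼ. By (H1) and Lemma 2.3, it suffices to show that

⋃_{j≤k} SJⱼ → N[a₁,b_k]

is a Joyal equivalence. We use induction on k. The case k = 1 is Lemma 2.3.

For k > 1, the source is the union of ⋃_{j<k} SJⱼ and SJ_k, whose intersection is S[a_k,b_{k−1}]. By induction, Lemma 2.3 and (H1), it maps by a Joyal equivalence to

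N[a₁,b_{k−1}] ∪ N[a_k,b_k].

The inclusion of this union in N[a₁,b_k] is a filtered union, over finite subsets containing a_k, of inclusions

Δ^{{0,…,q}} ∪ Δ^{{p,…,n}} ⊂ Δⁿ, with p ≤ q.

The spine of Δⁿ includes into both sides by Joyal equivalences. For the left side, glue the spine inclusions of the two simplices along that of their intersection. ∎

Grid covers are not stable under pullback along d-maps. The next lemma gets around this by an induction on the truncation level. We extend a presheaf F to all of PSh by F(A) = Map(A,F).

**Lemma 3.2.** Let F be a presheaf of m-truncated spaces on a site. Suppose that every covering sieve on every object Q contains a covering sieve R′ for which F(Q) → F(R′) is an equivalence. Then F is a sheaf.

*Proof.* Consider the statement

(T_k): F(Q) → F(R) is k-truncated for every Q and every covering sieve R on Q.

Statement (T_m) holds, and (T_{−2}) is the conclusion. Assume (T_k) with k ≥ −1. Given R, choose R′ ⊂ R as in the hypothesis, and consider the restriction maps

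a: F(Q) → F(R), b: F(R) → F(R′).

The presheaf R is the colimit of the representables Q′ over the maps f: Q′ → Q in R. Colimits are stable under pullback, so R′ → R is the colimit of the inclusions f\*R′ → Q′. Each f\*R′ is covering. By (T_k), b is a limit of k-truncated maps, so b is k-truncated.

Since ba is an equivalence, the fibres of a are path spaces in fibres of b. Hence a is (k−1)-truncated, which proves (T_{k−1}). ∎

**Lemma 3.3.** On 𝒬, or on a topological space, let f: A → A′ be a stalkwise equivalence of presheaves. Then Map(f,F) is an equivalence for every truncated sheaf F.

*Proof.* Every section of A′ lifts locally to A up to homotopy, so f sheafifies to an effective epimorphism. The diagonal A → A×_{A′}A is again a stalkwise equivalence, and sheafification is left exact. A map is n-connective if it is an effective epimorphism with (n−1)-connective diagonal [HTT, 6.5.1.18]. By induction, f sheafifies to an ∞-connective map. Truncated sheaves are local for such maps [HTT, 6.5.2.9]. ∎

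**Theorem 3.4.** L sends stalkwise equivalences to equivalences.

*Proof.* Let 𝒟 be an m-category. Since L preserves colimits, we have Map(LA,𝒟) = Map(A,F), where F is the m-truncated presheaf F(Q) = Map(ΠQ,𝒟). By Lemmas 3.1 and 3.2, F is a sheaf. Now apply Lemma 3.3 and (H3). ∎

**Proof of Theorem A.** Consider the map colim_c hX_c → hX in PSh(𝒬). A stalk of hX is a set of germs. The fibre over a germ σ is the homotopy colimit of the sets of lifts of σ, which is the nerve of Lift(σ). So the map is a stalkwise equivalence. Apply L and Theorem 3.4.

(1) Index the diagram by the span 1 ← 0 → 2. Then Lift(σ) is a full subcategory of the span. It contains 1 or 2, and it contains 0 exactly when it contains both. So its nerve is contractible.

(2) A lift of a germ σ at p along a local isomorphism amounts to a lift of the point σ(p). Hence Lift(σ) ≅ C_{σ(p)}.

If X has only constant d-paths, then so has each X_c. In that case ΠX and the ΠX_c are the underlying sets. The colimit is then the disjoint union of the homotopy types of the C_x, which proves necessity.

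(3) The inclusion ⋃ hXᵢ ⊂ hX is bijective on stalks. Apply Theorem 3.4. ∎

## 4. Proof of Theorem B

Consider two functors from bipointed d-spaces (X,x,y) to spaces:

M(X) = Map_{ΠX}(x,y), E(X) = the homotopy type of SP(X;x,y).

For a necklace T, let |T| be the corresponding wedge of the d-spaces Dⁿ. For a d-space Y, let ΣY be Y×I with Y×{0} and Y×{1} collapsed to two base points. By (H2) and the exponential law,

M ≃ colim_{T ∈ Nec^op} Hom(|T|, −), E ≃ colim_{[n] ∈ Δ^op} Hom(ΣDⁿ, −).  (∗)

Call a bipointed d-space *thin* if it is d-homotopy equivalent, relative to the base points, to (I,0,1) or to a point.

**Each |T| is thin.** For n ≥ 1, the retraction t ↦ (t₁,…,t₁) of Dⁿ onto its diagonal is ≥ id and fixes v₀ and vₙ. The resulting homotopies of Lemma 2.2 glue, because −×I preserves colimits. They deform |T| onto a wedge of copies of I, which is isomorphic to I or to a point.

**Each ΣDⁿ is thin.** The d-homotopy (t,s) ↦ st of Dⁿ deforms ΣDⁿ onto ΣD⁰ = I.

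**M and E are contractible on thin objects.** Both functors send bipointed d-homotopies to homotopies. For M this is Lemma 2.1. For E it holds because a bipointed d-homotopy induces a d-homotopy of path spaces. Both functors are contractible on a point, and M(I) is contractible by Lemma 2.3. Finally, apply Lemma 2.2 to the evaluation and the projection P(I;0,1)×I → I. It shows that the identity of P(I;0,1) is d-homotopic to a constant, so E(I) is contractible.

Let F and F′ each be M or E. By (∗) and the Yoneda lemma, the space of natural transformations F → F′ is a limit of values of F′ on thin objects. It is therefore contractible. So there are transformations θ: E → M and M → E, and both composites are homotopic to identities.

For composition, work with tripointed d-spaces (X,x,y,z). The functor E(X;x,y)×E(X;y,z) is a colimit of functors corepresented by the d-spaces ΣDⁿ ∨ ΣDⁿ. These are thin with respect to their outer base points. So any two natural maps from this functor to M(X;x,z) are homotopic. In particular, θ carries concatenation to composition.

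The edges of SP(X;x,y) are exactly the 2-paths of [G, 3.1]. Hence π₀E(X) = ↑Π₁X(x,y). Naturality for the inclusion of a point shows that constant paths correspond to identities. Thus the homotopy category τ₁SX is ↑Π₁X. ∎

**Recovering Grandis's theorem.** By A(3), the inclusion SX₁ ∪ SX₂ ⊂ SX is a Joyal equivalence. It is bijective on vertices, so τ₁ sends it to an isomorphism. Since τ₁: sSet → Cat preserves pushouts, this is [G, 3.6(a)]. Part (b) follows by the retract argument given there.

**An explicit formula.** Let the interiors of the Xᵢ cover X. By A(3), Theorem B and (H2), SP(X;x,y) has the homotopy type of the category of necklaces in ⋃ SXᵢ from x to y.

## 5. Proof of Theorem C

For a set J with distinct elements 0 and 1, put

K⊗J = (∐ₙ Kₙ×Jⁿ)/∼,

where the relation identifies along faces and degeneracies. We apply this objectwise to simplicial sets and to presheaves of sets. Thus tri K = K⊗Δ¹.

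The space |K| is a CW complex with underlying set K⊗[0,1]. Each c ∈ Kₙ gives a d-map c: Iⁿ → |K|. A path in |K| is directed if it has a finite subdivision into images of d-paths in cubes.

Elements of K⊗J have a standard **normal form**. Given (c,t), take the face of c determined by the coordinates of t that equal 0 or 1. By the Eilenberg–Zilber lemma, this face is uniquely a degeneracy of a nondegenerate cube d. Then [c,t] = [d,πt], where π is a coordinate projection depending only on c and the chosen face. The pair (d,πt) is unchanged by the generating relations. It is therefore the unique representative with a nondegenerate cube and no coordinate equal to 0 or 1.

A function φ: [0,1] → [0,1] fixing 0 and 1 acts coordinatewise on cubes and induces a function φ_K on |K|. If φ is a d-map, so is φ_K. A d-homotopy of such maps that is stationary at 0 and 1 induces a d-homotopy on |K|.

### Charts

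For 0 < δ < ½, let θ_δ send [0,δ) to 0, send (1−δ,1] to 1, and fix all other points. For a nondegenerate m-cube d, define the *chart*

U(d,δ) = {w ∈ |K| : (θ_δ)_K(w) = [d,s] for some s ∈ (δ,1−δ)ᵐ}.

Put q(w) = s, which is well defined by uniqueness of normal forms. A point with normal form [d,s] lies in U(d,δ) for all small δ.

Call a d-map φ: I → I an *ε-collapse* if it is 0 on [0,ε] and 1 on [1−ε,1].

**Lemma 5.1.** Let φ be an ε-collapse, and let U = U(d,δ) with δ ≤ ε.

1. U is open, q: U → Iᵐ is a d-map, and φ_K = dφq on U.
2. If c ∈ Kₙ and c(t) ∈ U, then t has a neighbourhood W ⊂ c⁻¹U such that [c,φ] = [d,φqc] in K⊗dTop(W,I).
3. Let U′ = U(d′,δ′) be another chart, with δ′ ≤ ε and coordinate map q′. Every z ∈ U∩U′ has a neighbourhood W such that [d,φq] = [d′,φq′] in K⊗dTop(W,I).

*Proof.* Let c(t) ∈ U. Call a coordinate of t *extreme* if it lies in [0,δ) or (1−δ,1]. The extreme coordinates determine a face of c. This face is a degeneracy of d, and the associated projection satisfies πt ∈ (δ,1−δ)ᵐ.

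For t′ near t, these coordinates remain extreme on the same side, and πt′ ∈ (δ,1−δ)ᵐ. Hence [c,θ_δt′] = [d,πt′]. So c⁻¹U is open, and qc = π near t. It follows that U is open and q is continuous. The map q is directed because a locally monotone path in a cube is monotone.

Near t, the extreme coordinates of φ(t′) are constantly 0 or 1. So [c,φ] = [d,φπ] there. This proves (2), and evaluating at t finishes (1).

For (3), let z = [d″,s] in normal form. Choose δ″ ≤ δ, δ′ with z ∈ U″ = U(d″,δ″), and let q″ be its coordinate map. Since θ_δθ_{δ″} = θ_δ, we have q = qd″q″ on U∩U″. Apply (2) to (d″,s) and precompose with q″. This gives [d″,φq″] = [d,φq] near z. The same holds for U′. ∎

For ε < ¼, let φ_ε be the ε-collapse that is the identity on [2ε,1−2ε] and is affine on the two remaining intervals. It is within ε of the identity.

**Proposition 5.2.** The natural map K⊗SI → S|K| is a Joyal equivalence.

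*Proof.* Let G = K⊗hI, so that G_• = K⊗SI. Let G⁺ be its sheafification as a presheaf of sets. The map G → G⁺ is bijective on stalks, so LG ≃ LG⁺ by Theorem 3.4. Since h|K| is a sheaf, we obtain a map ρ: G⁺ → h|K|.

The map ρ_• is bijective on vertices, since sheafification does not change the value on a point. It remains to show that Lρ is an equivalence on Map(x,y) for all x,y ∈ |K|.

Choose ε so small that φ = φ_ε fixes the normal-form coordinates of x and y. Define Φ: h|K| → G⁺ as follows. A d-map σ: Q → |K| locally lands in charts with δ ≤ ε. By Lemma 5.1(3), the local sections [d,φqσ] glue to a section Φ(σ) ∈ G⁺(Q), naturally in Q.

By Lemma 5.1(1), ρΦ is induced by φ_K. By Lemma 5.1(2), Φρ agrees with the endomorphism of G⁺ induced by φ on each section [c,id] ∈ G(Iⁿ). These sections generate G, so the two endomorphisms are equal.

Lemma 2.2 joins φ to the identity by d-homotopies H: I×I → I that are stationary at 0, at 1, and at the coordinates of x and y. Each H induces a d-homotopy of |K|. It also induces a map

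G×hI → G, ([c,(fᵢ)], g) ↦ [c,(H(fᵢ,g))],

and hence, by sheafification, a map G⁺×hI → G⁺. All these homotopies are stationary at x and y. By Lemma 2.1, ρ and Φ induce mutually inverse equivalences on Map(x,y). ∎

**Proof of Theorem C.** A simplicial homotopy J×Δ¹ → J that is stationary at 0 and 1 induces a simplicial homotopy on K⊗J, acting coordinatewise. Applied to the homotopies of Lemma 2.3, this shows that K⊗SI → K⊗NI is a Joyal equivalence. With Proposition 5.2 we obtain a natural equivalence

Π|K| ≃ ⟨K⊗NI⟩.

The functor K ↦ K⊗NI preserves colimits, and it preserves monomorphisms by uniqueness of normal forms. The first claim follows from (H1).

The floor function retracts NI onto Δ¹. The inequality ⌊t⌋ ≤ t gives a simplicial homotopy from this retraction to the identity, stationary at 0 and 1. Thus tri K is a deformation retract of K⊗NI, by a homotopy stationary at the vertices of K. By Lemma 2.1, its inclusion is fully faithful. ∎

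## 6. Proof of Theorem D

Call a d-space Y *locally d-contractible* if every open neighbourhood U of a point contains an open neighbourhood V of that point such that V → U is d-homotopic to a constant. This property passes to open subspaces. We apply Theorem A to the path spaces themselves, through the following lemma.

**Lemma 6.1.** If Y is locally d-contractible, then SY → Sing Y is a weak homotopy equivalence.

*Proof.* Let Z be a truncated space. For U open in Y, consider the mapping spaces of homotopy types

F(U) = Map(SU,Z), F′(U) = Map(Sing U,Z).

Regarding Z as an ∞-groupoid, we have F(U) = Map(ΠU,Z). In a covering sieve of U, the open sets containing a given point form a nonempty poset closed under intersection, which has contractible nerve. So F is a sheaf by Theorem A(2). The same argument, with all paths directed, shows that F′ is a sheaf.

Fix y ∈ Y. Constant maps give i: Z → F_y, and evaluation at y gives r: F_y → Z, with ri = id. For V ⊂ U as in the definition, SV → SU is homotopic to the constant map at y.

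A map f from a sphere to F_y factors through some F(U), so f is freely homotopic to irf. Hence i is surjective on components and r is injective on homotopy groups. Thus i is an equivalence. The same holds for F′.

So F′ → F is a stalkwise equivalence of truncated sheaves. It is an equivalence by Lemma 3.3. Taking global sections for all Z shows that SY → Sing Y is an equivalence on every Postnikov truncation. ∎

**Lemma 6.2.** If K is finite, then P = P(|K|;x,y) is locally d-contractible.

*Proof.* Choose a metric on the finite CW complex |K|, and give P the uniform metric. On cubes use the maximum norm. Fix γ ∈ P and η > 0. We contract a neighbourhood of γ inside the open η-ball about γ.

Choose ε < ¼ such that φ_ε fixes the normal-form coordinates of x and y, and such that

dist(c(t),c(t′)) < η/2 whenever c is nondegenerate and |t−t′| ≤ 5ε.

Choose 0 = r₀ < … < r_k = 1 and charts Uᵢ = U(dᵢ,δᵢ), with δᵢ ≤ ε and coordinate maps qᵢ, such that γ[r_{i−1},rᵢ] ⊂ Uᵢ.

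Let A be the finite set consisting of 0, ε, 1−ε, 1, the coordinates of x and y, and the coordinates of all qᵢγ(r_{i−1}) and qᵢγ(rᵢ). Choose a d-map ψ: I → I within ε of the identity that is constantly a near each a ∈ A. Then φ = φ_εψ is an ε-collapse within 2ε of the identity. It fixes the coordinates of x and y, and it is constant near each point of A.

There is therefore an open neighbourhood V of γ such that every α ∈ V satisfies, for all i:

* dist(α,γ) < η/2;
* α[r_{i−1},rᵢ] ⊂ Uᵢ, and |qᵢα − qᵢγ| < ε on this interval;
* φqᵢα = φqᵢγ at r_{i−1} and at rᵢ.

*First deformation.* The zigzag of Lemma 2.2 from id to φ fixes x and y, and it moves points of |K| by less than η/2. It deforms the inclusion of V to the map α ↦ φ_Kα inside the η-ball.

*Second deformation.* On V×[r_{i−1},rᵢ], consider the cube-valued d-maps

fᵢ(α,r) = φqᵢα(r), gᵢ(α,r) = φqᵢγ(r).

They agree at both ends of the interval and differ by at most 5ε. Join them by Lemma 2.2 and compose with dᵢ. By Lemma 5.1(1), the resulting zigzags run from φ_Kα to φ_Kγ. They are stationary at the points rᵢ, so they glue.

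This deforms α ↦ φ_Kα to the constant map at φ_Kγ. The deformation stays within η/2 of φ_Kγ, and hence inside the η-ball about γ. ∎

**Proof of Theorem D.** For finite K, the d-space P(X;x,y) is open in P(|K|;x,y), so Lemmas 6.1 and 6.2 apply.

For general K, note first that a subcomplex |K′| carries the subspace d-structure. Indeed, a monotone path in a cube splits into finitely many pieces, each with its interior in a single open face. If the path maps into |K′|, these faces belong to K′.

Every compact subset of |K| lies in a finite subcomplex. So the map in Theorem D is the filtered union of the corresponding maps for X∩|K′|, over the finite K′ whose realisations contain x and y. It is therefore a weak equivalence. ∎

## 7. Two examples

**Example 7.1 (directed spheres).** Grandis's directed sphere ↑Sⁿ = Iⁿ/∂Iⁿ is the realisation of K = □ⁿ/∂□ⁿ. Let n ≥ 2. The faces of the top cube are then degenerate, so K is not precubical.

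The simplicial set tri K has one vertex and one nondegenerate edge, the main diagonal. In the homotopy category, this edge is the composite of two collapsed edges. So ⟨tri K⟩ is an ∞-groupoid, namely the homotopy type Sⁿ.

By Theorems B, C and D, the space of directed loops of ↑Sⁿ at the base point, with the compact-open topology, is weakly equivalent to ΩSⁿ. The fundamental category records only that this space is connected.

**Example 7.2 (the directed singular complex is needed in general).** Let π^{top}X be the category whose hom-sets are the topological path components of the spaces P(X;x,y). We show that π^{top} does not satisfy van Kampen.

Let Y be [0,1] with only constant d-paths, and let X = ΣY. This is a compact disc whose d-paths run along single meridians from a pole s to a pole n. Cover it by U = X∖{n} and V = X∖{s}.

Let 𝒞 be the free category on arrows s → a → n, one pair for each a ∈ Y. Send each pole to itself, and each point of the open meridian a to the object a. This defines functors π^{top}U → 𝒞 and π^{top}V → 𝒞 that agree on π^{top}(U∩V), because the hom-sets of 𝒞 involved are singletons.

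An extension to π^{top}X would send distinct meridians to distinct arrows s → n. But all meridians lie in one path component of P(X;s,n), so no extension exists. Thus Theorem A fails for the topological path spaces already on π₀, and Theorem D needs a hypothesis on X.
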